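# Extremal N=2 and N=4 elliptic genera: a complete classification, and the −1/8 bound for almost all central charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elliptic genus of central charge $6m$ is extremal if its polar terms are those of the superconformal vacuum character. We determine all $m$ for which one exists. For $\mathcal N=2$ this proves the list conjectured by Gaberdiel, Gukov, Keller, Moore and Ooguri. For $\mathcal N=4$ it proves finiteness and shows that the expected list $m\le5$ misses four cases. We also prove their conjectured bound $h<c/24+3\ell^2/2c-1/8$, without an error term, for a set of central charges of density one.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $y=e(z)$ and $(x;q)=\prod_{n\ge0}(1-xq^n)$. Let $J_m$ be the space of weak Jacobi forms $\varphi=\sum c(n,\ell)q^ny^\ell$ of weight $0$ and index $m\ge1$. The coefficient $c(n,\ell)$ depends only on $\pm\ell \bmod 2m$ and on the polarity $\Delta=\ell^2-4mn$. A term is *polar* if $\Delta>0$.

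Put $x_1=y$ and $x_2=q/y$. Then
$$\Phi(x_1,x_2):=y^m\varphi=\sum_{i,k\ge0}\Phi_{ik}x_1^ix_2^k$$
is a symmetric power series. The term $(i,k)$ has $n=k$, $\ell=i-k-m$ and $\Delta=m^2-2m(i+k)+(i-k)^2$. The vacuum series are
$$Z_2=\frac{(1-q)(x_1q;q)(x_2q;q)}{(q;q)^2},\qquad Z_4=\frac{(1-q)(x_1q;q)^2(x_2q;q)^2}{(q;q)^2(x_1^2;q)(x_2^2;q)}.$$

Following [GGKMO] (see §2.1), we call $\varphi$ **$\mathcal N$-extremal**, for $\mathcal N=2$ or $4$, if $\Phi$ and $Z_{\mathcal N}$ agree in all terms with $|i-k|\le m$ and $\Delta>0$. These are the candidate elliptic genera of pure AdS$_3$ supergravity. For $\beta>0$ we call $\varphi$ **extremal with cutoff $\beta$** if $\Phi$ and $Z_2$ agree in all terms with $|i-k|\le m$ and $\Delta\ge\beta$.

### Previous results

- For $\mathcal N=2$, [GGKMO] found extremal forms for $m=1,2,3,4,5,7,8,11,13$. They showed by an asymptotic argument that none exist for sufficiently large $m$, and gave numerical evidence that the list is complete.
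- For $\mathcal N=4$, their computations led to the expectation that extremal forms exist only for $m\le5$; see [GGKMO, §9], [Ha, §2] and [FH, §1]. I know of no earlier proof of finiteness.
- A parameter count in [GGKMO, §6] predicts that forms extremal with cutoff $\beta$ begin to exist at $\beta=m/2+O(m^{1/2})$. This led to the conjecture that every $(2,2)$ theory with $c=6m$ and integral charges has a non-vacuum state, primary on the left and chiral primary on the right, with
$$h<\frac c{24}+\frac{3\ell^2}{2c}-\frac18+O(c^{-1/2}).\tag{1}$$
They pose (1) as an open problem. A physical explanation of the constant $1/8$ is given in [BDFMP].

### New results

**Theorem A.**

1. An $\mathcal N=2$ extremal form exists if and only if $m\in\{1,2,3,4,5,7,8,11,13\}$.
2. An $\mathcal N=4$ extremal form exists if and only if $m\in\{1,2,3,4,5,7,8,9,11\}$.

**Theorem B.** Let $D=7$ or $D\equiv15\pmod{16}$, $D>0$. The integers $m\equiv D\pmod{3D}$ that admit a form extremal with cutoff $\frac m2+\frac m{18D}$ have density zero. The union of these progressions has density one.

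**Corollary C.** For a set of $m$ of density one, (1) holds with no error term.

Theorem B also shows that the predicted threshold $m/2+O(m^{1/2})$ is false. For example, the threshold exceeds $32m/63$ for almost all $m\equiv7\pmod{21}$. We do not prove (1) for every large $m$, and we do not claim that the forms in Theorem A come from conformal field theories.

### Method

Krauel, Mason, Tuite and Yamskulna [KMTY] clear the factor $\theta_1^2/\eta^3$ from the $\mathcal N=4$ characters and recover the character content of an index one form from its two torsion values, at $z=0$ and $z=\frac12$. They then use the signs of coefficients as an obstruction. Our argument resembles theirs, but treats every index by using torsion points of higher order. Once the theta factor is cleared, extremality becomes either a positivity statement or a statement about partial sums of coefficients of weight one forms. Constraints from points of order two were already used for $\mathcal N=2$ in [GGKMO, §5].

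## 2. Identities from torsion points

### 2.1 The vacuum characters

For $\mathcal N=2$ our definition is [GGKMO, (3.13), (3.17), (3.18)], with $y$ replaced by $y^{-1}$.

For $\mathcal N=4$ write $x_1=q^{1/2}w$ and $x_2=q^{1/2}/w$. The Neveu–Schwarz vacuum supercharacter [ET] is $q^{-m/4}$ times
$$\frac{(x_1;q)^2(x_2;q)^2}{(q;q)^2(w^2q;q)(w^{-2};q)}\sum_{j\in\mathbb Z}q^{(m+1)j^2+j}\left(\frac{w^{2(m+1)j}}{(1-x_1q^j)^2}-\frac{w^{-2(m+1)j-2}}{(1-x_2q^j)^2}\right).$$
The term $j=0$ is $Z_4$, and the others are $O(q^{m+1})$ at fixed $w$. Polar terms with $|i-k|\le m$ have conformal weight $(i+k)/2<m/2$, so only $Z_4$ matters.

We use the following functions:
$$\theta(z)=q^{1/8}y^{-1/2}(x_1;q)(x_2;q)(q;q),\qquad K=\frac{(q;q)^2}{(x_1;q)(x_2;q)},\qquad \rho=\frac{1-q}{(1-x_1)(1-x_2)},$$
$$\vartheta(t)=\sum_{n\in\mathbb Z}t^{n^2},\qquad \psi(t)=\sum_{n\ge0}t^{n(n+1)/2}=\frac{(t^2;t^2)}{(t;t^2)}.$$
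The form $A=\theta(z)^2/\eta^6=y^{-1}K^{-2}$ has weight $-2$ and index $1$. Clearing theta factors gives
$$Z_2K=\rho,\qquad Z_4K^2=\frac{(1-q)\,(q;q)^2}{(1-x_1)^2(1-x_2)^2(x_1^2;q)(x_2^2;q)}.\tag{2}$$

### 2.2 Residues

Let $F$ be a meromorphic Jacobi form of index $M$. Write $F^\natural=y^MF$ as a function of $x_1,x_2$, and put
$$F[a,b]=e\big(M(a^2\tau+ab)\big)F(\tau,a\tau+b)=e\big(Mb(a-1)\big)\,q^{-Ma(1-a)}F^\natural\big(q^ae(b),q^{1-a}e(-b)\big).\tag{3}$$
We write CT for the coefficient of $q^0$.

**Lemma 1.** Let $F$ have weight $2$ and index $M\equiv0\pmod N$. Suppose that for every $(a,b)$ of exact order $N$ in $(\mathbb Q/\mathbb Z)^2$, the function $F[a,b]$ is holomorphic on the upper half-plane and meromorphic at infinity. Then, for $N=1,2,3,4$ respectively, the following have constant term zero:
$$F[0,0],\qquad F[0,\tfrac12]+2F[\tfrac12,0],\qquad F[0,\tfrac13]+3F[\tfrac13,0],\qquad F[0,\tfrac14]+F[\tfrac12,\tfrac14]+4F[\tfrac14,0].$$

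*Proof.* The Jacobi transformation laws give
$$F[a+1,b]=e(-Mb)F[a,b],\qquad F[a,b+1]=e(Ma)F[a,b],\qquad F[a,b]|_2\gamma=F[(a,b)\gamma].$$
So the sum over all points of exact order $N$ is a weakly holomorphic form of weight two on $SL_2(\mathbb Z)$. Its constant term vanishes by the residue theorem. Now group the points, using that $\mathrm{CT}\,F[a,b]$ is unchanged under $(a,b)\mapsto\pm(a,a+b)$. ∎

For $0<a<1$, the term $(i,k)$ contributes to $\varphi[a,b]$ with $q$-exponent
$$ai+(1-a)k-ma(1-a)=\frac{(\ell+2ma)^2-\Delta}{4m}.\tag{4}$$
If this exponent is at most zero, then $|i-k|\le m$ and $\Delta\ge0$. In that case $\Delta=0$ is possible only if the exponent is zero and $k=ma^2$.

Let $P(y)=\sum_\ell c(0,\ell)y^\ell$ and $\chi=P(1)$. Put $\omega=e(1/3)$ and
$$\Phi''(t)=\sum(i-k)^2\Phi_{ik}t^{i+k},\qquad G(t)=\sum_{k\ge1\text{ odd}}\frac{t^k}{(1-t^k)^2},\qquad L(u)=1+6\sum_{d\ge1}\Big(\frac d3\Big)\frac{u^d}{1-u^d}.$$

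**Proposition 2.** Let $\varphi\in J_m$.

- **(R1)** $m\chi=6\sum_\ell\ell^2c(0,\ell)$.
- **(R2)** If $m$ is odd, then $P(-1)=8\,[t^{(m-1)/2}]\,\Phi(t,t)K(t,t)^2$.
- **(R2′)** If $m$ is even and $P(-y)=P(y)$, then $m\chi/6=[t^{m/2}]\big(\Phi''(t)+4mG(t)\Phi(t,t)\big)$.
- **(R3)** If $p\in\{0,1,2\}$ and $p\equiv2m\pmod 3$, then
$$P(\omega)=3^p\,[u^{(2m-p)/3}]\,\Phi(u,u^2)K(u,u^2)^pL(u)^{2-p}.$$

*Proof.* Put $\varphi^\Delta=\sum\Delta\,c(n,\ell)q^ny^\ell$. The modular heat operator shows that $\varphi^\Delta-\frac m6E_2\varphi$ is a weak Jacobi form of weight two. Lemma 1 with $N=1$ gives the known relation (R1); see [Gr].

For (R2), take $F=\varphi/A$ and $N=2$, noting that $A=-4$ at $q=0$, $y=-1$.

For (R2′), recall that $\wp/(2\pi i)^2=E_2/12+\sum_{n\in\mathbb Z}yq^n/(1-yq^n)^2$. Hence
$$F=\varphi^\Delta+2m\varphi\sum_{n\in\mathbb Z}\frac{yq^n}{(1-yq^n)^2}$$
has weight two and index $m$. By (R1), $\mathrm{CT}\,F[0,\frac12]=m\chi/6-m\chi/2$. Also $\Delta=(i-k)^2$ when $i+k=m/2$. Apply Lemma 1 with $N=2$.

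For (R3), let $\lambda=(2\pi i)^{-1}\partial_z\log\theta$. Then $\Lambda=2\lambda(2z)-4\lambda(z)$ has weight one and index zero. The form $\theta(2z)/\eta^3$ has weight $-1$ and index $2$. Apply Lemma 1 with $N=3$ to
$$F=\varphi\,\Lambda^{2-p}\big(\eta^3/\theta(2z)\big)^p.$$
At $q=0$, $y=\omega$ we have $\Lambda=i\sqrt3$ and $\theta(2z)/\eta^3=-i\sqrt3$. Thus $\mathrm{CT}\,F[0,\frac13]=-3^{1-p}P(\omega)$.

At $y=u$, $q=u^3$, the product for $\theta$ gives $\lambda(\tau/3)=-\frac13-\frac16L$ and $\lambda(2\tau/3)=-1-\lambda(\tau/3)$. Thus $\Lambda=L$ and $\eta^3/\theta(2z)=uK(u,u^2)$. This gives (R3). ∎

If $\varphi$ is extremal, then (R1) determines $P$:
$$\begin{aligned}\mathcal N=2:&\quad \chi=12m,& P&=\chi-2+y^m+y^{-m};\\ \mathcal N=4:&\quad\chi=2(m+1)(m+2),& P&=\chi-(m+1)+y^m+y^{m-2}+\dots+y^{-m}.\end{aligned}\tag{5}$$
By (4), we may then replace $\Phi$ by $Z_{\mathcal N}$ in (R2), in (R2′), and in (R3) when $9\nmid m$. In (R2′) the only possible nonpolar term is $i=k=m/4$, and it enters with coefficient zero.

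## 3. Even index

Let $m=2n$. We write $\preceq$ for coefficientwise inequality of power series. Put
$$g_k=\frac{t^k}{(1+t^k)^2},\qquad H=\sum_{k\ge3\text{ odd}}g_k,\qquad V=Z_2(-t,-t)=\frac{(-t^3;t^2)^2}{(t^2;t^2)(t^4;t^2)}.$$
Then $G(-t)=-g_1-H$. With subscripts denoting finite products, the $q$-Gauss sum gives
$$V=\sum_{j\ge0}\frac{(-t;t^2)_j^2\,t^{2j}}{(t^2;t^2)_j(t^4;t^2)_j}=1+(1+t)^2Q,\qquad Q\succeq\frac{t^2}{1-t^2}.\tag{6}$$

**Proposition 3.** An $\mathcal N=2$ extremal form of even index has $m\in\{2,4,8,12\}$.

*Proof.* Logarithmic differentiation gives $Z_2''(-t)=2HV$. So (R2′) reads
$$2m^2=(-1)^n[t^n]\big(2HV-4m(g_1+H)V\big).$$
By (6), $g_1V=g_1+tQ$. The term $g_1$ contributes exactly $4mn=2m^2$. Therefore
$$[t^n]\big(4m\,tQ+(4m-2)HV\big)=0.$$
For odd $k\ge3$ we have $g_kV\succeq0$, because $V$ contains the factor $(1+t^k)^2$. Moreover $g_3V\succeq t^3(1+t^5)/(1-t^2)$. This excludes all odd $n\ge3$ and all even $n\ge8$. ∎

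For $\mathcal N=4$ put $U=Z_4(-t,-t)=V^2/(1-t^2)=U_bU_f$, where
$$U_b=\frac{1-t^2}{(t^2;t^2)^4},\qquad U_f=\prod_{k\ge3\text{ odd}}(1+t^k)^4.$$

**Lemma 4.**

(a) $U_f-1\preceq4HU_f$.

(b) For $j\ge2$, $\ [t^{2j}]\,(1-5t^6-24t^8-16t^{10})U_b\le11j-12$.

*Proof.* (a) Let $U_{<k}$ be the part of the product $U_f$ with indices less than $k$. Telescoping gives
$$U_f-1=\sum_k\big((1+t^k)^4-1\big)U_{<k}\preceq\sum_k\big(4t^k(1+t^k)^2+t^{4k}\big)U_{<k}.$$
On the other hand,
$$HU_f\succeq\sum_k\big(t^k(1+t^k)^2+t^{2k+2}\big)U_{<k}.$$
The term $t^{4k}U_{<k}$ is dominated by $t^{2k'+2}U_{<k'}$ with $k'=2k-1$.

(b) Put $x=t^2$, $\Pi=1/(x;x)$ and $\Pi_*=(1-x)\Pi$. In a nonempty partition without ones, replace the smallest part $s$ by $s-2$ ones. This map is injective, so $\Pi_*-1\preceq x^2\Pi$. Hence
$$(1-x)^3U_b-1=\Pi_*^4-1\preceq4x^2\Pi\,\Pi_*^3=4x^2(1-x)^2U_b.$$
It follows that $(1-x-4x^2)U_b\preceq(1-x)^{-2}$. Multiply by $1+x+5x^2+4x^3$ and take the coefficient of $x^j$. ∎

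**Proposition 5.** An $\mathcal N=4$ extremal form of even index has $m\in\{2,4,8\}$.

*Proof.* Let
$$B=\sum_{j\ge1}\frac{t^{2j}}{(1-t^{2j})^2}=\sum_{j\ge1}\frac{jt^{2j}}{1-t^{2j}}.$$
Then $Z_4''(-t)=(4H+8B)U$, and (R2′) becomes
$$Y_n:=[t^n]\Big(6g_1+\big(6-\tfrac3n\big)H-\tfrac6nB\Big)U=(-1)^{n+1}(n+1)(2n+1).\tag{7}$$
Each factor $(1-t^{2j})^{-1}$ occurs at least three times in $U$, so $t\,dU/dt\succeq6BU$. Therefore
$$Y_n\ge[t^n]\Big(6g_1U+U_b\big((6-\tfrac3n)HU_f-U_f\big)\Big).\tag{8}$$
By (6) and $V\succeq 1/(1-t^2)$,
$$g_1U=\frac{g_1+tQ(1+V)}{1-t^2}\succeq\frac{g_1}{1-t^2}+\frac{t^3}{(1-t^2)^3}.\tag{9}$$

*The case $n=2j+1\ge3$.* Since $U_b$ is even, Lemma 4(a) shows that the second term of (8) is nonnegative. By (9),
$$Y_n\ge6(j+1)^2+3j(j+1)>(j+1)(8j+6)=(n+1)(2n+1).$$

*The case $n=2j\ge8$.* By Lemma 4(a), the series $\frac{11}2HU_f-U_f+1$ has nonnegative coefficients. At $t^6,t^8,t^{10}$, the coefficients of $HU_f$ are $2,8,10$ and those of $U_f$ are $6,16,22$. Hence
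$$\tfrac{11}2HU_f-U_f\succeq-1+5t^6+28t^8+33t^{10}.$$
Now (8), (9) and Lemma 4(b) give
$$Y_n\ge-6j(j+1)-(11j-12)>-(n+1)(2n+1),$$
because $2j^2-11j+13>0$ for $j\ge4$.

*The case $n=6$.* From $U=1+3t^2+4t^3+10t^4+16t^5+\cdots$ we get $Y_6=-60+11-23=-72\ne-91$.

Thus (7) forces $n\in\{1,2,4\}$. ∎

## 4. Odd index

For $\delta\in\{0,\frac12\}$ put
$$W_\delta(X)=\sum_{v\in(\mathbb Z+\delta)^2}\max(X-|v|^2,0).$$

**Lemma 6.** For $X\ge3$, $\ |W_\delta(X)-\pi X^2/2|\le1.7X^{3/4}$.

*Proof.* By Poisson summation, the error is at most
$$\frac X\pi\sum_{\xi\in\mathbb Z^2\setminus0}\frac{|J_2(2\pi|\xi|\sqrt X)|}{|\xi|^2},$$
where $J_2$ is the Bessel function. For $x\ge2\pi\sqrt3$, [Wa, §13.74] gives
$$|J_2(x)|\le(2/\pi)^{1/2}(x^2-4)^{-1/4}\le0.81x^{-1/2}.$$
Finally, $\sum_{\xi\ne0}|\xi|^{-5/2}=4\zeta(\frac54)L(\frac54,\chi_{-4})<16.3$, and $0.81\cdot16.3/(\pi\sqrt{2\pi})<1.7$. ∎

**Proposition 7.** An $\mathcal N=2$ extremal form of odd index has $m\in\{1,3,5,7,11,13,19,31,41\}$.

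*Proof.* Let $m=2k+1$. Write $\psi(t)^2=\sum r(n)t^n$, so that $r(n)=\sum_{d\mid4n+1}\chi_{-4}(d)$, and put $S(k)=\sum_{n\le k}r(n)$. By (2),
$$(Z_2K^2)(t,t)=\frac{1+t}{1-t}\,\psi(t)^2.$$
Since $P(-1)=12m-4$, relation (R2) says
$$d(k):=S(k)+S(k-1)-3k-1=0.$$

Let $k\ge140$ and $X=2k+\frac12$. There are $4S(k-1)$ points of $(\mathbb Z+\frac12)^2$ with $|v|^2<X$. Hence
$$4S(k-1)\ge\frac{W_{1/2}(X)-W_{1/2}(X-12)}{12}\ge\pi(X-6)-0.284X^{3/4}>3X+\tfrac12=6k+2.$$
The last inequality holds at $X=280$, and the difference increases from there. So $d(k)>0$.

For $k<140$, use $d(0)=0$ and $d(k)=d(k-1)+r(k)+r(k-1)-3$ with the following table.

| $k$ | $r(k)$ | least $d$ | last $d$ |
|---|---|---|---|
| 0–19 | 1 2 1 2 2 0 3 2 0 2 2 2 1 2 0 2 4 0 2 0 | 0 | 2 |
| 20–39 | 1 4 2 0 2 2 0 2 2 2 1 4 0 0 2 0 4 2 2 2 | 0 | 8 |
| 40–59 | 0 0 3 2 0 2 4 0 2 2 0 4 0 0 0 4 3 2 2 0 | 3 | 10 |
| 60–79 | 2 2 0 0 2 2 4 2 0 2 2 0 3 2 0 0 4 0 2 2 | 5 | 10 |
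| 80–99 | 0 6 0 2 2 0 0 2 2 0 1 4 2 2 4 0 0 2 0 2 | 8 | 12 |
| 100–119 | 2 2 2 0 0 2 6 0 2 0 1 4 2 0 2 2 0 0 0 2 | 10 | 10 |
| 120–139 | 4 4 0 4 0 0 4 2 0 0 2 0 1 4 0 2 4 2 0 2 | 13 | 20 |

The zeros are $k=0,1,2,3,5,6,9,15,20$. ∎

For $\mathcal N=4$, points of order two give no obstruction. Indeed $(Z_4K^2)(t,t)=(1+t)/(1-t)^3$, so
$$\text{both sides of (R2) equal }2(m+1)^2\text{ for every odd }m.\tag{10}$$
We use points of order four instead.

**Proposition 8.** An $\mathcal N=4$ extremal form of odd index has $m\le11$ or $m=17$.

*Proof.* Put $\kappa=(m+1)/4$, and choose $\delta\in\{0,\frac12\}$ with $\delta\equiv\kappa\pmod1$. We claim that extremality implies
$$E(m):=2W_{1/2-\delta}(\kappa)+W_\delta(3\kappa)-3W_\delta(\kappa/3)-16\kappa^2-2\kappa=0.\tag{11}$$
By (3), Lemma 1 with $N=4$ reads
$$F|_{q=0,\,y=i}+[t^{M/2}]F^\natural(t,-t)+4[u^{3M/4}]F^\natural(u,u^3)=0.\tag{12}$$
By (5), $P(i)=4\kappa(8\kappa+1)$. Put $s=t^2$ and
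$$R(u)=\frac{(1+u)^2(1+u^2)}{(1-u^3)^2}=\sum_{j\ge1}ju^{j-1}-\frac13\sum_{3\mid j}ju^{j-1}.$$
We will use the fact that $3$ divides a sum of two integer squares only if it divides both integers.

*The case $m\equiv1\pmod4$.* Take $F=\varphi/A$, so that $M=m-1$. By (4), we may replace $F^\natural$ by $Z_4K^2$ in (12). By (2), its values at $(t,-t)$ and $(u,u^3)$ are
$$\frac{1+s}{(1-s)^2}\,\vartheta(s)^2\qquad\text{and}\qquad R(u)\psi(u^2)^2.$$
The three terms of (12) are therefore
$$-P(i)/2,\qquad 2W_0(\kappa),\qquad W_{1/2}(3\kappa)-3W_{1/2}(\kappa/3).$$

*The case $m\equiv3\pmod4$.* Take $F=\varphi\,C^2/A$, where $C=\theta(2z)^2/\theta(z)^2$ has weight $0$ and index $3$. Then $M=m+5$ and
$$C^\natural=(x_1-x_2)^2\left(\frac{(x_1^2;q)(x_2^2;q)}{(x_1;q)(x_2;q)}\right)^2.$$
The two specializations of $(C^\natural)^2$ are divisible by $t^4$ and $u^4$. So (4) allows us to replace $F^\natural$ by $Z_4K^2(C^\natural)^2$, whose values are
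$$16s^2\frac{1+s}{(1-s)^2}\,\psi(s^2)^2\qquad\text{and}\qquad u^4R(u)\vartheta(u)^2.$$
The three terms of (12) are now
$$-2P(i),\qquad 8W_{1/2}(\kappa),\qquad 4W_0(3\kappa)-12W_0(\kappa/3).$$
This proves (11).

For $\kappa\ge10$, Lemma 6 gives
$$E(m)\ge\tfrac{16}3(\pi-3)\kappa^2-2\kappa-9.6\,\kappa^{3/4}>0.$$
For the remaining odd $m\ge13$, the finite sums in (11) give:

| $m$ | 13 | 15 | 17 | 19 | 21 | 23 | 25 | 27 | 29 | 31 | 33 | 35 | 37 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $E(m)$ | 4 | 8 | 0 | 12 | 16 | 12 | 24 | 24 | 32 | 28 | 40 | 40 | 48 |

Only $m=17$ survives. ∎

## 5. Proof of Theorem A

### Nonexistence

Five cases remain, and we test them with (R3). At $(x_1,x_2)=(u,u^2)$ we have
$$Z_2K=\frac{1+u+u^2}{1-u^2},\qquad Z_4=\frac{Z_2}{1-u^2},\qquad K=\frac{(u^3;u^3)^3}{(u;u)}=\sum_{n\ge0}\ \sum_{d\mid3n+1}\Big(\frac d3\Big)u^n,$$
and $Z_2=1+u^3-u^4-u^5+3u^6-2u^7-2u^8+\cdots$. The two sides of (R3) are as follows.

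| $(\mathcal N,m)$ | (2,12) | (2,19) | (2,31) | (2,41) | (4,17) | (4,8) | (4,11) |
|---|---|---|---|---|---|---|---|
| left | 144 | 225 | 369 | 489 | 666 | 171 | 300 |
| right | 238 | 234 | 378 | 507 | 684 | 171 | 300 |

The first five cases, together with Propositions 3, 5, 7 and 8, prove both nonexistence statements.

### Existence

For $\mathcal N=2$, existence in the nine cases is in [GGKMO]. Let $\mathcal N=4$.

Consider the space of polar data $\big(c(n,\ell)\big)$ with $1\le\ell\le m$, $n\ge0$ and $\Delta>0$. By [GGKMO, §2], $J_m$ embeds in it with codimension $0$ for $m\le4$, codimension $1$ for $5\le m\le9$, and codimension $2$ for $m=11$.

Define $c(0,0)$ by (R1). Then "left side minus right side" in (R2), for odd $m$, and in (R3), for $9\nmid m$, gives linear functionals $\mathcal R_2$ and $\mathcal R_3$ on polar data. Both vanish on $J_m$. It suffices to find as many independent functionals as the codimension, all vanishing on the vacuum data.

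Let $\mathbf e_\ell$ be the datum whose only nonzero entry is $c(0,\ell)=1$. It has $\chi=12\ell^2/m$. In the evaluations below it contributes nothing to the right sides of (R2) and (R3).

- For $m=5,7,9$, the functional $\mathcal R_2$ vanishes on the vacuum by (10), and $\mathcal R_2(\mathbf e_1)=12/m-4\neq0$.
- For $m=8$, the functional $\mathcal R_3$ vanishes on the vacuum by the table, and $\mathcal R_3(\mathbf e_1)=-3/2$.
- For $m=11$, both vanish on the vacuum. On $(\mathbf e_1,\mathbf e_2)$ they take the values $\frac1{11}(-32,48)$ and $\frac1{11}(-21,15)$, so they are independent.

This proves Theorem A. ∎

**An explicit check.** Since the new cases contradict the expected list, we give one of them explicitly. Use the standard forms $\phi_j\in J_j$ of [Gr], writing $y^{\pm a}$ for $y^a+y^{-a}$. Modulo $q^2$,
$$\begin{aligned}\phi_1&=y^{\pm1}+10+q(10y^{\pm2}-64y^{\pm1}+108),&\phi_2&=y^{\pm1}+4+q(y^{\pm3}-8y^{\pm2}-y^{\pm1}+16),\\ \phi_3&=y^{\pm1}+2-2q(y^{\pm3}+y^{\pm2}-y^{\pm1}-2),&\phi_4&=y^{\pm1}+1-q(y^{\pm4}+y^{\pm3}-y^{\pm1}-2).\end{aligned}$$
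The index seven form
$$\phi_1^7-70\phi_1^5\phi_2+1674\phi_1^3\phi_2^2-14612\phi_1\phi_2^3+168\phi_1\phi_2\phi_4+20562\phi_2^2\phi_3-48444\phi_3\phi_4-659\eta^{24}A^6\phi_1$$
has polar part $y^7+y^5+y^3+y+q(y^7-2y^6)$. This is the polar part of the $\mathcal N=4$ vacuum.

## 6. The near-extremal bound

We need to know that partial sums of a weight one cusp form are rarely small. The proof follows the approach of Heath-Brown [HB] to the divisor problem.

**Lemma 9.** Let $\sum_{n\ge1}\alpha_ne(n\tau/M)$ be a nonzero cusp form of weight one on $\Gamma(M)$, and let $\mathcal S(x)=\sum_{n\le x}\alpha_n$. Then $\{x\in[X,4X]:|\mathcal S(x)|\le x^{1/8}\}$ has measure $o(X)$.

*Proof.* Let $\tilde\alpha_n$ be the coefficients of the transform under $\tau\mapsto-1/\tau$. Both sequences are $O(n^\varepsilon)$ by [DS], and $\sum_{n\le x}|\tilde\alpha_n|^2\gg x$ by [Ra]. After scaling $\tilde\alpha$ by a nonzero constant, the truncated Voronoi formula (see [FI]) gives, for $X\le x\le4X$,
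$$\mathcal S(x)=x^{1/4}\sum_{n\le X}\tilde\alpha_nn^{-3/4}\cos\Big(\frac{4\pi\sqrt{nx}}M-\frac{3\pi}4\Big)+O(X^\varepsilon).$$

Let $\sqrt x$ be uniformly distributed in $[\sqrt X,2\sqrt X]$. By the mean value inequality of [MV], the part of the sum with $n>n_0$ has mean square $O(n_0^{-1/2+\varepsilon})$, uniformly in $X$. The square roots of the squarefree integers are linearly independent over $\mathbb Q$. So by the Kronecker–Weyl theorem, $x^{-1/4}\mathcal S(x)$ converges in distribution to
$$\Xi=\sum_{d\text{ squarefree}}\Xi_d,\qquad\Xi_d=\sum_{k\ge1}\tilde\alpha_{dk^2}(dk^2)^{-3/4}\cos(k\xi_d-3\pi/4).$$
Here the $\xi_d$ are independent and uniform on $[0,2\pi]$, and the series converges almost surely. It suffices to show that $\Xi$ has no atom.

We have $|\Xi_d|\le b_d:=C_\varepsilon d^{-3/4+\varepsilon}$, and
$$\sum_d\frac{\operatorname{Var}\Xi_d}{b_d^2}\gg\sum_{d,k}|\tilde\alpha_{dk^2}|^2d^{-2\varepsilon}k^{-3}=\infty.$$
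To see the divergence, note that the $n=dk^2\le x$ with $k>x^{1/10}$ contribute $o(x)$ to $\sum_{n\le x}|\tilde\alpha_n|^2$. The other $n\le x$ therefore contribute $\gg x^{7/10-2\varepsilon}$ to the double sum.

The divergence persists for the real parts or for the imaginary parts, say the real parts. If $p_d$ is the largest mass of an atom of $\operatorname{Re}\Xi_d$, then $\operatorname{Var}\operatorname{Re}\Xi_d\le4b_d^2(1-p_d)$. Hence $\sum(1-p_d)=\infty$. By Lévy's theorem [Le], a convergent sum of independent variables with this property has no atoms. ∎

### Proof of Theorem B

Put $N=3D$ and $m=Dm'$ with $m'\equiv1\pmod3$. For $\varphi\in J_m$ set
$$f(\tau)=\varphi(\tau,1/N),\qquad g(\tau)=\eta(\tau)^3\eta(N\tau).$$

**Step 1: $fg$ is modular of weight two on $\Gamma_1(N)$.** Since $N$ is odd, this group is generated by its elements $\gamma=\left(\begin{smallmatrix}a_0&b_0\\c&d\end{smallmatrix}\right)$ with $c=Nc'$ odd and positive. For such $\gamma$, the multiplier of $\eta$ is [Kn, Ch. 4]
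$$\Big(\frac dc\Big)e\Big(\frac{(a_0+d-3)c-b_0d(c^2-1)}{24}\Big).$$
Since $3\mid N$ and $3N+1\equiv16\pmod{24}$, the multiplier of $g$ is
$$\Big(\frac dN\Big)e\Big(\frac{(3N+1)c'(a_0+d-3)}{24}\Big)=e(c'/3).$$
By the Jacobi transformation laws, the multiplier of $f$ is $e(-mc'd/N)=e(-c'/3)$. The two cancel.

**Step 2: the residue identity.** Represent each cusp of $\Gamma_1(N)$ by a matrix $\gamma\in SL_2(\mathbb Z)$ with bottom row $(c,d)$ and $1\le c\le N$. Let $w_\gamma$ be its width. Exactly one cusp has $c\equiv\pm1\pmod N$, and for it we take $\gamma_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Put $a=c/N$ and $b=d/N$. Then $f|_0\gamma=\varphi[a,b]$, and the residue theorem gives
$$\sum_\gamma w_\gamma\,\mathrm{CT}\big(\varphi[a,b]\cdot g|_2\gamma\big)=0.\tag{13}$$
Here $g|_2\gamma=\eta^3\eta_\gamma$, where $\eta_\gamma$ is a nonzero multiple of $\eta((n_1\tau+n_2)/n_3)$ with $n_1n_3=N$. So $g|_2\gamma$ vanishes to order at least $\frac18+\frac1{24N}$ in $q$.

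Cusps with $c=N$ contribute nothing, because there $\varphi[a,b]$ has no negative powers of $q$. By (4), the other cusps involve only terms with $|i-k|\le m$ and $\Delta\ge\frac m2+\frac m{18D}$.

Assume now that $\varphi$ is extremal with this cutoff. Then we may replace $\Phi$ by $Z_2$ in (13). Define
$$\Theta_\gamma=\eta_\gamma\sum_{k\in\mathbb Z}(-1)^ke(kb)q^{(k+a-1/2)^2/2}=\sum_\nu\alpha_\gamma(\nu)q^{a(1-a)\nu}.$$
This is a cusp form of weight one on a congruence subgroup, and it does not depend on $m$. Put $\mu=m-\frac12$. By (2), (3) and the triple product identity, the constant term at $\gamma$ is
$$e\big(mb(a-1)\big)\,\mathrm{CT}\Big(q^{-\mu a(1-a)}\rho\big(q^ae(b),q^{1-a}e(-b)\big)\Theta_\gamma\Big).$$

Let $I_b(x)=e(bx)$ for $x\in\mathbb Z$, and $I_b(x)=0$ otherwise. Since $\rho=\frac1{1-x_1}+\frac1{1-x_2}-1$, identity (13) gives
$$\sum_{\nu\le\mu}\alpha(\nu)=O_{D,\varepsilon}(m^\varepsilon),\tag{14}$$
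where
$$\alpha(\nu)=\sum_{\gamma:\,c<N}w_\gamma\,e\big(mb(a-1)\big)\Big(I_b\big((1-a)(\mu-\nu)\big)+I_{-b}\big(a(\mu-\nu)\big)\Big)\alpha_\gamma(\nu).$$
The error in (14) comes from the term $-1$ in $\rho$.

The factor multiplying $\alpha_\gamma(\nu)$ has period $N^2$ in both $m$ and $\nu$. Fix $m$ modulo $N^2$. Then $\sum\alpha(\nu)q^\nu$ is a fixed linear combination of rational translates and rescalings of the $\Theta_\gamma$. It is therefore a cusp form of weight one on some $\Gamma(M)$.

**Step 3: this cusp form is nonzero.** Suppose that $\nu=\mu-jN/(N-1)$, with $j$ an integer coprime to $N-1$. Then $a(\mu-\nu)=cj/(N-1)$ and $(1-a)(\mu-\nu)=(N-c)j/(N-1)$. Neither is an integer when $2\le c\le N-2$. Hence $\alpha(\nu)=w_{\gamma_0}\alpha_{\gamma_0}(\nu)$.

Up to a nonzero constant,
$$\Theta_{\gamma_0}=q^{x_0}\big(1-2q^{1/N}+\cdots\big),\qquad x_0=\frac1{24N}+\frac12\Big(\frac1N-\frac12\Big)^2.$$
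Its first two terms correspond to $j=j_0$ and $j=j_0-1$, where
$$3j_0=m'(N-1)-\frac{3N+1}8.$$
The right side is divisible by $3$, so $j_0$ is an integer.

If $D\equiv15\pmod{16}$, then $(3N+1)/8$ is odd. Since $\gcd(3N+1,N-1)$ divides $4$, it follows that $j_0$ is coprime to $N-1$. If $D=7$, then $3(j_0-1)=20m'-11$ is coprime to $N-1=20$. In both cases some $\alpha(\nu)$ is nonzero.

**Step 4: density.** Apply Lemma 9 in each residue class modulo $N^2$. Each large $m$ satisfying (14) gives a unit interval $[M\mu,M\mu+1)$ on which $|\mathcal S(x)|\le x^{1/8}$. These intervals are disjoint, so such $m$ have density zero.

Finally, write $m=3^vm_1$ with $3\nmid m_1$. Suppose $m$ has a prime factor $p$ with $3^vp\equiv15\pmod{16}$ and $p\equiv m_1\pmod3$. Then $m\equiv D\pmod{3D}$ for $D=3^vp$.

The sum of $1/p$ over the primes in each reduced class modulo $48$ diverges. So the density of those $m$ that have $v\le T$, and a prime factor at most $T$ in every such class, tends to $1$ as $T\to\infty$. Thus finite unions of our progressions have density arbitrarily close to $1$. ∎

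### Proof of Corollary C

By Theorem B and the last sentence of its proof, there is a set of $m$ of density one for which no form in $J_m$ agrees with $Z_2$ in all terms with $|i-k|\le m$ and $\Delta>m/2$. Fix such an $m$.

As in [GGKMO], consider a unitary $(2,2)$ theory with $c=6m$, discrete spectrum, integral charges and spectral flow invariance. Let $\mathcal H$ be the space of NS–NS states that are right-moving chiral primaries. Its left-moving supercharacter is, after spectral flow, the elliptic genus.

A state of left-moving weight $h$ and charge $\ell$ has $\Delta=m^2-4mh+\ell^2$. So (1) without its error term says $\Delta>m/2$. We show that $\mathcal H$ contains a primary with $\Delta>m/2$ outside the spectral flow orbit of the vacuum.

Suppose not. States with $h=0$ are primary, so in $\mathcal H$ they are spanned by the vacuum and its right-moving spectral flow by one unit. Let $\mathcal H_0$ be the subspace they generate under the left-moving algebra and spectral flow. By [GGKMO, (3.13)], it contributes $2Z_2$ to the polar terms, up to an overall sign.

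By the choice of $m$, the complement $\mathcal H_0^\perp$ must contain a state with $\Delta>m/2$. Choose one with $\Delta$ maximal, and use spectral flow to arrange $|\ell|\le m$. The modes $L_n$ and $J_n$ with $n>0$ increase $\Delta$. The modes $G_r^\pm$ with $r\ge\frac12$ increase it by $4mr\pm2\ell+1\ge1$. So all these modes annihilate the state. It is therefore primary, a contradiction. ∎
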